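# A short proof of the Alías–Hurtado–Palmer mean curvature estimates, and a gap in the Ricci case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alías, Hurtado and Palmer estimated the mean curvature of a spacelike hypersurface in terms of its Lorentzian distance from a point. We derive both of their sectional curvature estimates, and hence their two-sided theorem for space forms, from one identity along a geodesic. Only the weak maximum principle is needed. They also state the upper estimate under a Ricci bound alone. We show by an example that their argument for that version has a gap, and we prove that version under one additional hypothesis.

## 1. Statement and background

Let $M^{n+1}$ be a spacetime, let $p\in M$, and let $r=d_p$ be the Lorentzian distance from $p$. We work on the domain $\mathcal I^+(p)$ of [1]. It is the diffeomorphic image under $\exp_p$ of an open set of future timelike vectors, stable under multiplication by numbers in $(0,1]$, on which $r(\exp_pv)=|v|$.

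By the Gauss lemma, $T=-\bar\nabla r$ is the unit velocity field of the geodesics from $p$. Write
$$SX=\bar\nabla_XT\qquad (X\perp T).$$
This is a symmetric operator on the Euclidean space $T^\perp$. Let $K_{\rm rad}$ denote the sectional curvature of planes containing $T$.

Fix $c\in\mathbb R$. Let $s''=cs$, $s(0)=0$, $s'(0)=1$, and put $f=f_c=s'/s$. Then $f$ is strictly decreasing on $(0,\ell)$, where $\ell=\pi/\sqrt{-c}$ if $c<0$ and $\ell=\infty$ otherwise. Set $f(0)=+\infty$, and $f(\ell)=-\infty$ if $c<0$.

Let $\psi:\Sigma^n\to\mathcal I^+(p)$ be a spacelike immersion, with future unit normal $\nu$ and future mean curvature $H=\frac1n\operatorname{div}_\Sigma\nu$. Put
$$u=r\circ\psi,\qquad u_*=\inf u,\qquad u^*=\sup u.$$

The *weak maximum principle* holds on $\Sigma$ if every smooth function $v$ bounded above has a sequence $x_j$ with $v(x_j)\to\sup v$ and $\limsup\Delta v(x_j)\le0$. The *Omori–Yau principle*, assumed in [1], also requires $|\nabla v(x_j)|\to0$.

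**Theorem.** *Suppose that the weak maximum principle holds on $\Sigma$.*

**(a)** *If $K_{\rm rad}\ge c$ and $u_*<\ell$, then $\sup H\ge f(u_*)$.*

**(b)** *If $K_{\rm rad}\le c$, $u$ is bounded and $u<\ell$, then $\inf H\le f(u^*)$.*

**(c)** *In (b), the bound $K_{\rm rad}\le c$ can be replaced by $\operatorname{Ric}(T,T)\ge-nc$ together with*
$$S\le C\ \text{ on }\{u>u^*-\eta\},\quad\text{for some constants }C,\eta>0.\tag{$*$}$$
*Given this Ricci bound, $(*)$ holds whenever $K_{\rm rad}$ is bounded above or below by any constant. It also holds if $\psi(\Sigma)$ is relatively compact in $\mathcal I^+(p)$.*

### Previous proofs

We use the numbering of the arXiv version of [1]. That paper proves three separate comparison lemmas. They rest on the index form expression for the Hessian from [2], the maximality of Jacobi fields, and, for (a), the transfer of vector fields to a model spacetime.

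Impera [3] extended the comparisons to variable curvature bounds. Alías, Dajczer and Rigoli [4] observed that radial sectional bounds suffice, and treated higher order mean curvatures. Their Lorentzian argument uses the gradient condition in the Omori–Yau principle. The weak principle was applied to trapped submanifolds in [5, 6].

The shortest earlier route I know replaces the index form lemmas by the comparison theorem for matrix Riccati equations [7, 8], in a version allowing singular initial data.

### What is new

1. Both sectional comparisons are read off from one equality, (2) below. The proof uses no Jacobi fields, index form, model spacetime or quoted comparison theorem. Treating the difference of two Riccati solutions by an integrating factor is an idea I take from Eschenburg and Heintze [7]. Here the singular part of that factor is the explicit scalar $s$, so only a linear equation with continuous coefficients has to be solved.
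2. One exponential substitution, a standard device, finishes all cases, including the infinite endpoint values of $f$. It removes the gradient condition with no assumption on the sign of $H$.
3. Section 4 exhibits a gap in the Ricci case of [1]. Part (c) is a corrected statement.

### What is not proved

The Theorem gives Theorems 4.2 and 4.5 of [1] at full strength, under weaker hypotheses. It also gives the sectional curvature case of Theorem 4.1.

However, Theorem 4.1 of [1] asserts the conclusion of (c) without $(*)$, assuming the Omori–Yau principle and the Ricci bound in all timelike directions. **I neither prove nor disprove that statement.** Section 4 shows that the argument in [1] does not prove it either.

## 2. Proof of the Theorem

### Step 1. An identity along radial geodesics

Use the convention $R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$, and put $\mathcal KX=R(T,X)T$ for $X\perp T$. Then
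$$\langle\mathcal KX,X\rangle=K(T\wedge X)\,|X|^2,\qquad \operatorname{tr}\mathcal K=-\operatorname{Ric}(T,T).$$

Fix a radial geodesic, parametrized by $t=r\in[0,a]$ with $a<\ell$, and work in a parallel orthonormal frame of $T^\perp$. Differentiating $\bar\nabla_TT=0$ gives $S'+S^2=\mathcal K$. Since $f'+f^2=c$, the symmetric operator $D=S-f$ satisfies
$$D'+2fD+D^2=\mathcal K-c.\tag{1}$$

In normal coordinates at $p$ we have $rT=\sum x^i\partial_i$, and the Christoffel symbols are $O(t)$ along the geodesic. Differentiating $rT$ in directions orthogonal to $T$ therefore gives $tS=I+O(t^2)$. Also $tf=1+O(t^2)$. Hence $D$ extends continuously to $t=0$, with $D(0)=0$.

Let $Y$ solve the linear equation $Y'=\frac12DY$ on $[0,a]$, with arbitrary end value $Y(a)$. By (1),
$$\boxed{\ \big(s^2\langle DY,Y\rangle\big)'=s^2\langle(\mathcal K-c)Y,Y\rangle.\ }\tag{2}$$
Integrating from $0$ to $a$, we see that wherever $r<\ell$,
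$$K_{\rm rad}\ge c\ \Longrightarrow\ S\ge f(r),\qquad\quad K_{\rm rad}\le c\ \Longrightarrow\ S\le f(r).\tag{3}$$

For part (c), the trace of (1) reads
$$(s^2\operatorname{tr}D)'=-s^2\big(\operatorname{Ric}(T,T)+nc+|D|^2\big).$$
Thus, wherever $r<\ell$,
$$\operatorname{Ric}(T,T)\ge-nc\ \Longrightarrow\ \operatorname{tr}S\le nf(r).\tag{4}$$

### Step 2. Restriction to $\Sigma$

Along $\Sigma$ we have $T=W\nu-\nabla u$, where $W=\sqrt{1+|\nabla u|^2}$. Hence
$$\operatorname{div}_\Sigma T=nHW-\Delta u.$$
The component of $\nu$ orthogonal to $T$ is $\xi=\nu-WT$, and $|\xi|=|\nabla u|$. So we also have
$$\operatorname{div}_\Sigma T=\operatorname{div}_MT+\langle\bar\nabla_\nu T,\nu\rangle=\operatorname{tr}S+\langle S\xi,\xi\rangle.$$
Together these give
$$\Delta u=nHW-\operatorname{tr}S-\langle S\xi,\xi\rangle.\tag{5}$$

### Step 3. The maximum principle

If the estimate in (a) fails, put $\sigma=-1$ and choose real numbers $h,k$ with
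$$\sup H<h<k<f(u_*).$$
If the estimate in (b) or (c) fails, put $\sigma=1$ and choose them with
$$\inf H>h>k>f(u^*).$$

In each case there is a constant $C>0$ such that, wherever $\sigma u$ is close enough to its supremum,
$$\sigma H\ge\sigma h,\qquad \sigma\operatorname{tr}S\le\sigma nk,\qquad \sigma\langle S\xi,\xi\rangle\le C|\nabla u|^2.$$
In (a) and (b) this holds because (3) gives $\sigma S\le\sigma f(u)\le\sigma k$ there. In (c) it follows from (4) and $(*)$.

Put $\lambda=n|h|+C$. Since $0\le W-1\le|\nabla u|^2$, equation (5) gives at those points
$$\sigma\Delta u\ge n|h-k|-\lambda|\nabla u|^2.$$
The bounded positive function $v=e^{\sigma\lambda u}$ therefore satisfies
$$\Delta v=\lambda v\,\big(\sigma\Delta u+\lambda|\nabla u|^2\big)\ge n\lambda|h-k|\,v$$
wherever $v$ is close to its supremum. This contradicts the weak maximum principle and proves all three estimates.

It remains to check the sufficient conditions for $(*)$.

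- If $K_{\rm rad}\le b$, we may take $b\ge0$. Then (3) gives $S\le f_b(u^*/2)$ on $\{u>u^*/2\}$.
- If $K_{\rm rad}\ge b$, then $\operatorname{tr}\mathcal K\le nc$ gives $K_{\rm rad}\le nc-(n-1)b$, and the first case applies.
- On a compact subset of $\mathcal I^+(p)$, the eigenvalues of $S$ are bounded by continuity. ∎

## 3. Consequences

From here on we use the theorem of Omori and Yau [9, 10]: *the Omori–Yau principle holds on every complete Riemannian manifold with Ricci curvature bounded below.*

**Corollary** ([1, Theorem 4.5 and Corollary 4.6]). *Let $M$ have constant curvature $c$, and let $u$ be bounded with $u<\ell$. If the weak maximum principle holds on $\Sigma$, then*
$$\inf H\le f(u^*)\le f(u_*)\le\sup H.$$
*If instead $\Sigma$ is complete and $H$ is constant, then $\psi(\Sigma)$ is a level set of $r$ in $\mathcal I^+(p)$.*

*Proof.* The inequalities are (a) and (b).

For the second statement, let $A=-\bar\nabla\nu$ be the shape operator. The Gauss equation gives
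$$\operatorname{Ric}_\Sigma=(n-1)c+nHA+A^2\ge(n-1)c-n^2H^2/4.$$
So the maximum principle holds, and the inequalities force $u_*=u^*$.

In constant curvature, $\exp_p^{-1}$ identifies the level set, up to a constant scale, with an open subset of $\mathbb H^n$. A local isometry from a complete manifold to $\mathbb H^n$ is onto. Hence $\psi(\Sigma)$ is the whole level set. ∎

**Distance from a hypersurface.** The same proof gives [1, Theorem 5.11]. Let $r=d_N$ on $\mathcal I^+(N)$, where $N$ is an achronal spacelike hypersurface with future shape operator $A_N\le0$. Take $s(0)=1$ and $s'(0)=0$, and let $\ell$ be the first positive zero of $s$, or $\infty$ if there is none. Then $f=s'/s$ is the function $F_c$ of [1].

Now $D(0)=-A_N\ge0$, so (2) again shows that $K_{\rm rad}\ge c$ implies $S\ge f(r)$. Steps 2 and 3 for part (a) are unchanged, and give $\sup H\ge F_c(u_*)$ whenever $u_*<\ell$.

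## 4. The gap in the Ricci case

The proof of [1, Theorem 4.1] evaluates (5) along an Omori–Yau sequence. It discards the term $\bar\nabla^2r(\nu,\nu)=-\langle S\xi,\xi\rangle$ on the ground that $|\xi|\to0$. But the sequence may leave every compact set, and (4) bounds only the trace of $S$.

That proof uses its curvature hypothesis only through the radial bound $\operatorname{Ric}(T,T)\ge-nc$, in [1, Lemma 3.3]. If it were valid, it would give $\inf H\le f_0(5/2)=2/5$ in the following example.

**Proposition.** *For every $L>0$ there are a spacetime $M^3$, a point $p$ with $\operatorname{Ric}(T,T)\ge0$ on $\mathcal I^+(p)$, and a complete spacelike surface $\Sigma\subset\mathcal I^+(p)$ satisfying the Omori–Yau principle, such that $u^*=5/2$ and $H\ge L$.*

*Proof.* We add a thin layer of large shear to Minkowski space.

**The spacetime.** Let $p$ be the origin of $\mathbb L^3$. Inside its future cone, write the flat metric as
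$$-dt^2+t^2(dx^2+e^{2x}dy^2),\qquad t>0,\quad (x,y)\in\mathbb R^2.$$
Let $M$ be $\mathbb L^3$ with the closed set $\{t\ge3\}$ removed.

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=0$ and $\chi'(0)=1$. For small $\varepsilon\in(0,1)$ define
$$u(x)=2+\tfrac12\tanh x,\qquad \delta(x)=\varepsilon\,u'(x)^2,$$
$$\alpha(t,x)=\delta^2\,\chi\!\Big(\frac{t-u}{\delta^3}\Big),\qquad \beta(t,x)=\int_0^t(t-\tau)\,\alpha_t(\tau,x)^2\,d\tau.$$
On $\{0<t<3\}$, replace the metric by
$$g=-dt^2+t^2e^{-2\beta}\big(e^{2\alpha}dx^2+e^{2x-2\alpha}dy^2\big).$$
Both $\alpha$ and $\beta$ vanish for $t\le1$, so this defines a smooth spacetime metric on $M$.

The $t$-lines are unit geodesics from $p$. A future causal curve from $p$ has zero length while it stays on the light cone. Inside the cone, its length is at most the increase of $t$. Hence $\mathcal I^+(p)=\{0<t<3\}$, $r=t$ and $T=\partial_t$.

**The Ricci bound.** The eigenvalues of $S$ in the directions $\partial_x$ and $\partial_y$ are, respectively,
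$$\frac1t-\beta_t+\alpha_t,\qquad \frac1t-\beta_t-\alpha_t.$$
We have $\beta_{tt}=\alpha_t^2$ and, for small $\varepsilon$,
$$0\le\beta_t\le\delta\int_{-1}^1(\chi')^2\le\frac13<\frac1t.$$
Consequently $\operatorname{tr}S>0$, and
$$\operatorname{Ric}(T,T)=-\partial_t\operatorname{tr}S-|S|^2=2\beta_t\Big(\frac2t-\beta_t\Big)\ge0.$$

**The surface.** Let $\Sigma=\{t=u(x)\}$, so that $u^*=5/2$. On $\Sigma$,
$$\alpha=0,\qquad \alpha_t=\frac1\delta,\qquad \beta=C_0\delta^4,\quad\text{where } C_0=\int_{-1}^0|z|\,\chi'(z)^2\,dz.$$
The induced metric is
$$E\,dx^2+\rho^2e^{2x}dy^2,\qquad \rho=ue^{-C_0\delta^4},\quad E=\rho^2-(u')^2.$$
For small $\varepsilon$ we have $1\le\rho\le3$ and $1\le E\le9$. So $\Sigma$ is spacelike. It is complete because its metric dominates the hyperbolic metric $dx^2+e^{2x}dy^2$.

The first two derivatives of $u$ and $\rho$ are bounded uniformly in $x$ and $\varepsilon$. Hence so are $W$, the Gauss curvature
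$$K_\Sigma=-\frac1{\rho e^x\sqrt E}\left(\frac{(\rho e^x)'}{\sqrt E}\right)',$$
and the Laplacian
$$\Delta u=\frac1{\rho e^x\sqrt E}\left(\frac{\rho e^xu'}{\sqrt E}\right)'.$$
In particular, the Omori–Yau principle holds on $\Sigma$.

**The mean curvature.** The vector $\xi$ is a multiple of $\partial_x$, and $|\xi|^2=(u')^2/E$. Therefore
$$\langle S\xi,\xi\rangle\ge\frac{(u')^2}{9\delta}=\frac1{9\varepsilon}.$$
Since $\operatorname{tr}S>0$, equation (5) gives
$$2HW\ge\Delta u+\frac1{9\varepsilon}.$$
As $W$ and $|\Delta u|$ are uniformly bounded, $\inf H\to\infty$ when $\varepsilon\to0$. ∎

Thus $(*)$ cannot be dropped from part (c), even for complete surfaces of bounded curvature. The example controls only the radial Ricci curvature, so it does not refute the statement of [1, Theorem 4.1]. It shows that any proof of that statement must use the Ricci bound in non-radial directions.
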